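\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\hgt}{ht}
\newcommand\exend{\hfill$\blacksquare$}

\title{\bf Defective Taylor Varieties in Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Taylor polynomials of rational functions with prescribed degrees form a projective variety. We determine the dimension of every such variety in three variables. Exactly seven of them are defective, as conjectured by Conca, Naldi, Ottaviani and Sturmfels. This tells us precisely when a general trivariate rational function can be recovered from its Taylor polynomial. The proof reduces the rank of the Pad\'e matrix to a matching problem for intervals of integers. We also characterize the Taylor varieties that are defective when the number of variables is large.
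\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be general quadrics in $x,y,z$ with constant term $1$, and expand $P/Q$ as $T=1+T_1+T_2+\cdots$, where $T_i$ is a form of degree $i$. There are $18$ parameters, and the third Taylor polynomial has $19$ further coefficients besides its constant term. One might hope that these determine $P$ and $Q$. They do not, because the product
\begin{equation}\label{eq:intro}
(T_1-T_2)\cdot T\,=\,T_1+(T_1^2-T_2)+0+(T_1T_3-T_2^2)+\cdots
\end{equation}
has no cubic term. We may add any multiple of $(T_1+T_1^2-T_2,\,T_1-T_2)$ to the pair $(P,Q)$ without changing $T_1,T_2,T_3$. Our aim is to show that, in three variables, there are only seven accidents of this kind.

In general, let $P$ and $Q$ be complex polynomials in $n$ variables, of degrees at most $d$ and $e$, with $P(0)=Q(0)=1$. Following Conca, Naldi, Ottaviani and Sturmfels \cite{CNOS}, we write $\TT^n_{d,e,m}\subseteq\PP^{\binom{m+n}{n}-1}$ for the closure of the set of $m$th Taylor polynomials of the ratios $P/Q$. This is the \emph{Taylor variety}. It is called \emph{defective} if the following inequality is strict:
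\begin{equation}\label{eq:expected}
\dim\TT^n_{d,e,m}\,\le\,\min\Bigl\{\tbinom{d+n}{n}+\tbinom{e+n}{n}-2,\ \tbinom{m+n}{n}-1\Bigr\}.
\end{equation}
Our main result proves part (2) of \cite[Conjecture 5.5]{CNOS}.

\begin{theorem}\label{thm:main}
The Taylor variety $\TT^3_{d,e,m}$ is defective if and only if $(d,e,m)$ is one of
\begin{equation}\label{eq:seven}
(2,2,3),\ (3,4,5),\ (4,3,5),\ (4,6,7),\ (6,4,7),\ (5,8,9),\ (8,5,9).
\end{equation}
In these seven cases the two sides of \eqref{eq:expected} differ by one.
\end{theorem}

The list \eqref{eq:seven} was found in \cite{CNOS} by a computation for $m\le 9$. That article also proves Theorem~\ref{thm:main} for $m=d+1$ \cite[Corollary 6.4]{CNOS}. In that case the codimension is a value of the Hilbert function of an ideal of general forms. This is the subject of Fr\"oberg's Conjecture \cite{Fr}, which was settled in three variables by Anick \cite{An}. For larger $m$, the ideal is replaced by a module presented by a Hankel matrix of forms, and Anick's theorem no longer applies. The case $n=2$, $m=d+2$ was taken up in \cite{GR}, with a view towards Hessians and with non-defectivity as a hypothesis.

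We work with the \emph{reduced Pad\'e matrix} $\hat P_T$ of a series $T=\sum c_ux^u$, introduced in \cite{CNOS}. Its columns are labeled by the monomials $x^\beta$ of degrees $1,\ldots,e$ and its rows by the monomials $x^\alpha$ of degrees $d+1,\ldots,m$. The entry is $c_{\alpha-\beta}$, read as zero unless $\beta\le\alpha$. Thus $\hat P_T$ represents multiplication by $T$, followed by truncation to degrees $d+1,\ldots,m$. Theorem~\ref{thm:main} rests on the following statement.

\begin{theorem}\label{thm:rank}
Let $n=3$, $d\ge e\ge1$ and $m\ge d+2$. Then $\hat P_T$ has maximal rank for general~$T$.
\end{theorem}

The paper is structured as follows. Section~\ref{sec2} treats truncated multiplication maps in two variables. Section~\ref{sec3} is purely combinatorial, and it solves a matching problem for intervals. In Section~\ref{sec4} these two ingredients are combined to prove Theorem~\ref{thm:rank}. The idea of certifying that a determinant is nonzero by an extremal matching of exponent vectors is familiar from the acyclic matchings of Fan and Losonczy \cite{FL}; see also \cite{AFKL}. In Section~\ref{sec5} we deduce Theorem~\ref{thm:main}, along with a uniqueness statement for Pad\'e approximation (Corollary~\ref{cor:unique}). Section~\ref{sec6} concerns more variables. We show that $\TT^n_{d,e,m}$, with $m>d,e$, is defective for large $n$ exactly when $(m-d)(m-e)\le d+e-m$. We do not obtain a classification for every $n$. Conjecture~\ref{conj} records what we expect.

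\section{Two Variables}\label{sec2}

Let $B=\CC[x,y]$, and let $B_p$ be the space of binary forms of degree $p$. Throughout this paper, the monomials of $B$ are listed in the order
\begin{equation}\label{eq:order}
1,\ \ x,\ y,\ \ x^2,\ xy,\ y^2,\ \ x^3,\ x^2y,\ \ldots.
\end{equation}
We set $t(j)=\binom{j+2}{2}$ for $j\ge0$ and $t(j)=0$ for $j<0$. This counts the monomials of degree $\le j$.

\begin{lemma}\label{lem:wronski}
Let $Z\subseteq B_q$ be a subspace of dimension $k$. After a general linear change of coordinates, $Z$ is complementary to the span of the last $q+1-k$ monomials of degree $q$.
\end{lemma}

\begin{proof}
These monomials span the multiples of $y^k$. The Wronskian of a basis of $Z$ is nonzero, so no nonzero form in $Z$ vanishes to order $k$ at a general point of $\PP^1$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $0\le p_0\le p_1<q_0\le q_1$. For general $T$, the map
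$$\Phi\,:\ V=\bigoplus_{p=p_0}^{p_1}B_p\ \longrightarrow\ W=\bigoplus_{q=q_0}^{q_1}B_q$$
given by truncated multiplication with $T$ has maximal rank. If $k=\dim V\le\dim W$, then the first $k$ rows of its matrix, in the order \eqref{eq:order}, are linearly independent.
\end{proposition}

\begin{proof}
We use induction on the number of summands, the case of an empty sum being trivial. Let $V'\subset V$ be the sum of the $B_p$ with $p>p_0$, and let $W'=W/B_{q_1}$. The three maps $V'\to W'$, $V'\to W$ and $V\to W'$ have maximal rank. They do not involve the form $G=T_{q_1-p_0}$, which appears only in the block $B_{p_0}\to B_{q_1}$. We fix the other components of $T$ and choose $G$.

Suppose that $V'\to W'$ is surjective. We may assume that $V'\to W$ is injective, since otherwise $\Phi$ is surjective. Then $W/\Phi(V')=B_{q_1}/Z$ for some subspace $Z$, and we need the induced map $B_{p_0}\to B_{q_1}/Z$ to have maximal rank. This map is multiplication by $G$ plus a fixed map. In the coordinates of Lemma~\ref{lem:wronski}, multiplication by $y^{q_1-p_0}$ has maximal rank, because $y^{q_1-p_0}B_{p_0}$ is spanned by the last $p_0+1$ monomials. Hence a general scalar multiple of $y^{q_1-p_0}$ serves as $G$.

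Suppose next that $V'\to W'$ is injective. Then the kernel of $V\to W'$ projects injectively into $B_{p_0}$. On this kernel, $\Phi$ is that projection multiplied by $G$, plus a fixed map. So $\Phi$ is injective when $G$ is a general scalar multiple of any nonzero form.

For the last assertion, let $q$ be minimal such that the map from $V$ to the degrees $q_0,\ldots,q$ is injective. The map to the degrees $q_0,\ldots,q-1$ is then surjective, and its kernel is carried isomorphically onto a subspace $Z\subseteq B_q$. Changing the coordinates in $T$ as in Lemma~\ref{lem:wronski} makes the first $k$ rows independent.
\end{proof}

\section{Rods and Slots}\label{sec3}

All intervals in this section consist of nonnegative integers. A \emph{rod} is an interval $[a,\nu)$. It has \emph{height} $\nu$, and it is \emph{full} if $a=0$. A \emph{slot} is an interval $[0,b)$, which we identify with its \emph{length} $b$. When a rod \emph{meets} a slot, both are changed by the rule
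\begin{equation}\label{eq:rule}
\bigl([a,\nu),\,b\bigr)\ \longmapsto\
\begin{cases}
\bigl(\emptyset,\ b-\nu+a\bigr)&\text{if } b\ge\nu,\\
\bigl([\max(a,b),\nu),\ \min(a,b)\bigr)&\text{if } b<\nu.
\end{cases}
\end{equation}
In the first case the slot \emph{absorbs} the rod. In both cases we remove the first $\tau$ points of the rod and the last $\tau$ points of the slot, where $\tau$ is the number of points in $[a,\nu)\cap[0,b)$. Empty rods and slots are discarded.

Let $X$ be a list of rods and $Y$ a list of slots, with $|X|$ and $|Y|$ points in total. In the \emph{play} of $X$ against $Y$, each rod meets the slots in their order and each slot meets the rods in their order. These two orders determine the input of every meeting. We may therefore evaluate the play rod by rod or slot by slot. The play is \emph{complete} if no rod or no slot is left at the end.

For $\alpha\ge0$, let $\hgt\alpha$ be the least $\nu\ge0$ with $\nu(\nu+1)/2\ge\alpha$. The \emph{staircase} of size $\alpha$ is the list
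$$[a,\nu),\ [0,\nu-1),\ \ldots,\ [0,1),\qquad\text{where }\nu=\hgt\alpha\text{ and }a=\nu(\nu+1)/2-\alpha.$$
It records the exponents of $x$ in the first $\alpha$ monomials of \eqref{eq:order}, with one rod for each degree.

\begin{definition}
A \emph{$\nu$-block} is either a single slot of length $\ge\nu+1$, or a pair of consecutive slots of which the second has length $\ge\nu+3$.
\end{definition}

\begin{lemma}\label{lem:play}
Let $X$ be a staircase of height $\nu\ge1$. Let $Y$ be a sequence of $\nu$-blocks, possibly with one extra slot in front and one extra slot at the end. Then the play is complete, unless $Y$ consists of just the two extra slots and both have length $|X|/2\in\{1,2\}$.

If $|X|\ge3$ and there is no extra slot at the end, then the play is also complete when the last rod $[0,1)$ is omitted from $X$.
\end{lemma}

\begin{proof}
At any moment, let $h(i)$ and $H(i)$ be the numbers of rods and of slots that contain $i$, and set $\delta(i)=\sum_{j\ge i}(h(j)-H(j))$. The number $\delta(0)$ never changes. We evaluate the play rod by rod, and we show that the Hall-type inequalities
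\begin{equation}\label{eq:hall}
\delta(i)\,\le\,\max(\delta(0),0)\qquad\text{for all } i
\end{equation}
hold throughout. This suffices. Indeed, suppose that rods and slots both survive, and let $i$ be the largest final length of a slot. By \eqref{eq:rule}, all surviving rods lie in $[i,\infty)$. Then $\delta(i)$ is their number of points, which violates \eqref{eq:hall}. Note that the least $i$ violating \eqref{eq:hall} always satisfies
\begin{equation}\label{eq:least}
i\ge1,\qquad \delta(i)>0,\qquad H(i-1)>h(i-1).
\end{equation}
Set $\epsilon=1$ if the last rod is omitted and $\epsilon=0$ otherwise.

\emph{The initial position.} Let $i$ be the least violation and put $u=\nu-i$. Then $u\ge1$ and $h(i-1)\ge u-\epsilon$. There are at most $2-\epsilon$ extra slots, so by \eqref{eq:least} at least $u-1$ slots belong to blocks. A single has at least $u+1\ge(u+3)/2$ points in $[i,\infty)$, and a pair has at least $u+3$. Hence
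$$1\,\le\,\delta(i)\,\le\,\frac{u(u+1)}{2}-\frac{(u-1)(u+3)}{2}\,=\,\frac{3-u}{2}.$$
So $u=1$, $\delta(i)=1$, and no slot reaches $i$. In particular, there are no blocks. If $\epsilon=1$ then $h(i-1)=0$, which forces $i=1$ and $|X|=2$. This was excluded. If $\epsilon=0$ then both extra slots have length $i$, and $h(i-1)=1$. Thus $|X|=i(i+1)/2+1$. Now $\delta(0)=|X|-2i<1$ gives $i\in\{1,2\}$ and $|X|=2i$. This is the stated exception.

\emph{One meeting.} The function $\delta$ changes only when a rod $[a,\mu)$ is absorbed by a slot of current length $b>\mu$, and then only at arguments $i$ with $a<i<b$. Assume that \eqref{eq:hall} holds before such a meeting, and consider the position after it. We call the absorbing slot \emph{active}.

The slots before the active one have met our rod, so their lengths are at most $a$. Any earlier rod that got past the active slot was afterwards contained in $[b,\infty)$. By \eqref{eq:rule}, such rods cannot shorten a slot to less than $b$. So, if the last slot of a block comes after the active slot, then its length is still at least $\mu$. Let $\kappa$ be the number of such slots. Every other slot after the active one is the first member of one of these blocks, or it is the extra slot at the end. Therefore
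\begin{equation}\label{eq:H}
\kappa\,\le\,H(j)\,\le\,2\kappa+2-\epsilon\qquad\text{for } a\le j<\mu.
\end{equation}
The only rods with points below $b$ are the full rods of heights $\mu-1,\mu-2,\ldots,1+\epsilon$. Hence $\delta(j)\le\delta(b)\le\max(\delta(0),0)$ for $\mu-1\le j\le b$. A least violation $i$ must thus satisfy $a<i\le\mu-2$ and $\delta(i)>\delta(\mu)$. With $u=\mu-i$, this inequality and \eqref{eq:H} give $u(u-1)/2>\kappa u$, so $u\ge2\kappa+2$. But then $h(i-1)\ge u-\epsilon\ge H(i-1)$, which contradicts \eqref{eq:least}.
\end{proof}

\begin{remark}\label{rem:order}
Suppose that $|X|\le|Y|$ and that the play of $X$ against every initial part of $Y$ is complete. The longest initial part with at most $|X|$ points disappears. If there is a next slot, then all rods have disappeared once they have met it. So that slot may be shortened, and the later slots are unchanged. We say that $Y$ is \emph{filled in order}.
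\end{remark}

We also need to know what is left of a staircase when it is the larger of the two lists.

\begin{lemma}\label{lem:left}
Let $X$ be a staircase of height $\nu$, and let $0<|Y|\le|X|$. Suppose that the last slot of $Y$ has length $\lambda\ge\nu+1$, and that every slot other than the first has length $\ge\nu+1$. If $|X|-|Y|<(\lambda^2-1)/8$, then all slots disappear and the remaining rods form a staircase.
\end{lemma}

\begin{proof}
The slots disappear by Lemma~\ref{lem:play}. We now evaluate slot by slot. Let one slot pass through a staircase. If it absorbs the first rod, or if that rod is full, then the result is again a staircase. In any case, the result is empty or has the form
\begin{equation}\label{eq:dents}
[a_1,\mu),\ [a_2,\mu-1),\ [0,\mu-2),\ \ldots,\ [0,1)\qquad\text{with } 0\le a_2\le a_1<\mu.
\end{equation}
A slot of length $\ge\nu+1$ absorbs the first rod of \eqref{eq:dents} and then passes through a staircase. So the rods have the form \eqref{eq:dents} when the last slot arrives.

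Suppose that the final result is not a staircase. Then $a_2\ge1$, and the last slot fails to absorb the second rod. This means $\lambda-\mu+a_1<\mu-1$, so $1\le a_2\le a_1\le2\mu-2-\lambda$. Together with $\lambda\ge\mu+1$, we get $\mu\ge(\lambda+3)/2\ge4$. This contradicts our hypothesis, since
\[
|X|-|Y|\,=\,\frac{\mu(\mu+1)}{2}-a_1-a_2-\lambda\,\ge\,\frac{\mu(\mu-7)}{2}+4+\lambda\,\ge\,\frac{\lambda^2-1}{8}.\qedhere
\]
\end{proof}

\section{Pad\'e Matrix}\label{sec4}

In this section we prove Theorem~\ref{thm:rank}. The coefficients $c_u$ are regarded as indeterminates. We write $N(j)=\binom{j+3}{3}$, and we replace $d,e,m$ by the parameters
\begin{equation}\label{eq:rsL}
r=m-d,\qquad s=m-e,\qquad L=d+e-m.
\end{equation}
Thus $2\le r\le s$ and $m=L+r+s$. Fix $r$ and $s$. For $L\ge0$, the number of columns of $\hat P_T$ minus the number of rows is $\chi(L)=N(d)+N(e)-N(m)-1$. Setting $\theta=L+2$, we find
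\begin{equation}\label{eq:chi}
6\chi(L)\,=\,\theta^3-\theta-6-3rs\,(2\theta+r+s).
\end{equation}
Multiplication by $x$, $y$ or $z$ intertwines the maps $\hat P_T$ for $L$ and for $L+1$. Hence surjectivity passes from $L$ to $L+1$, and injectivity passes from $L+1$ to $L$. Let $L_0$ be the least $L\ge0$ with $\chi(L)\ge0$. It suffices to prove the theorem for
$$L\in\{L_0-1,\,L_0\},$$
and we assume this from now on. We have $rs\ge8$ unless
\begin{equation}\label{eq:small}
(r,s,L)\ \in\ \{\,(2,2,3),\ (2,2,4),\ (2,3,5),\ (2,3,6)\,\}.
\end{equation}

We shall split the columns at a degree $J$. The relevant quantities are
\begin{gather*}
J=\min(L,\,2r+s-1),\qquad \rho=L-J,\qquad \sigma=m-J=r+s+\rho,\\
f(M)=t(M-r)+t(M-s)-t(M-\sigma),\qquad g(M)=t(M)-f(M),\\
D(k)=f(J-k)-g(m-k).
\end{gather*}
Note that $J-r\le\sigma-1$. The next two lemmas contain all the estimates that we need.

\begin{lemma}\label{lem:size}
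If $rs\ge8$ then $\,5\le L<rs$, $\ \rho<r/12\,$ and $\,t(L)\ge2rs+5$.
\end{lemma}

\begin{proof}
We have $6\chi(rs-1)/(rs)=(rs)^2-3rs-4-3(r+s)-6/(rs)$. This is positive, as $r+s\le rs/2+2$ and $rs\ge8$. So $L<rs$.

Put $h=\lceil r/12\rceil$ and $\theta=2r+s+h$ in \eqref{eq:chi}. Since $3h^2(2r+s)+h^3\ge\theta+6$, we obtain
\begin{align*}
6\chi\,&\ge\,8r^3-3r^2s-3rs^2+s^3+\tfrac{r}{12}\,(12r^2+6rs+3s^2)\\
&=\,\tfrac1{64}\bigl((4s-9r)^2(4s+7r)+20r^2s+9r^3\bigr)\,>\,0.
\end{align*}
Hence $L\le2r+s+h-2$, and so $\rho\le h-1<r/12$.

Finally, let $\omega=\sqrt{rs}\ge\sqrt8$. The number $\theta=L_0+2$ satisfies $\theta^3>6\omega^2\theta+6\omega^3$, which implies $\theta>2.8\,\omega$. So $L>2.8\,\omega-3>4$ and $t(L)-2rs>1.92\,\omega^2-4.2\,\omega+1>4$.
\end{proof}

\begin{lemma}\label{lem:fg}
Statement (a) holds for all $r,s$. Statements (b) and (c) hold if $rs\ge8$.
\begin{enumerate}
\item[(a)] The second differences of $f$ lie in $\{0,1,2\}$, and $f(M)>0$ if and only if $M\ge r$. For such $M$ we have $f(M+1)\ge f(M)+\hgt f(M)+1$, and hence $\hgt f(M+1)>\hgt f(M)$.
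\item[(b)] We have $g(m)\ge8$, and $g(m-k)=g(m)+\rho k$ for $0\le k\le J$. Moreover, $\min(M,L)+1\le g(M)\le rs$ for $0\le M\le m$.
\item[(c)] We have $D(0)\ge5$, and $D(k)<\bigl((m-k+1)^2-1\bigr)/8$ for $0\le k\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $f(M)-2f(M-1)+f(M-2)$ is $0$ for $M<r$, and it is $1$ or $2$ for $M\ge r$. So, for $M\ge r$, the value $f(M)$ is a sum of distinct positive integers, all smaller than $f(M+1)-f(M)$. This gives $\hgt f(M)<f(M+1)-f(M)$.

(b) The difference $g(M)-g(M-1)$ is at least $1$ for $0\le M\le r+s-2$. It is at most $0$ for larger $M$, and it equals $-\rho$ for $M\ge\sigma-1$. We have $g(r+s-2)=rs$ and
\begin{equation}\label{eq:gm}
g(m)\,=\,rs-t(L)+t(J)\,\ge\,rs-\rho\,(2r+s+\rho).
\end{equation}
It remains to see that $g(m)\ge\max(L+1,8)$. For $\rho=0$ this follows from Lemma~\ref{lem:size}. If $\rho>0$ then $r\ge13$ and $L+1=2r+s+\rho\le4s$, so $g(m)\ge2rs/3>4s$.

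(c) By (b) and Lemma~\ref{lem:size}, we have $D(0)=t(L)-rs-g(J)\ge5$. For the upper bound, it suffices to show that
\begin{equation}\label{eq:bound}
f(j)-g(m)\,<\,\bigl((j+\sigma+1)^2-1\bigr)/8\qquad\text{for } 0\le j\le2r+s-1.
\end{equation}
If this inequality fails for $j$, then $\hgt f(j)>(j+\sigma)/2$, so by (a) it also fails for $j+1$. We may thus assume $j=2r+s-1$. Then
$$f(j)\,=\,t(r+s-1)+t(2r-1)-t(r-1-\rho)\,\le\,\tfrac12(r+s)(r+s+1)+\tfrac12r(3r+1)+\rho r.$$
Using \eqref{eq:gm}, we see that eight times the difference of the two sides of \eqref{eq:bound} is at least
$$12rs-7r^2-8r-4s-1-\rho\,(18r+4s+7\rho).$$
For $\rho=0$ this equals $20s-45>0$ if $r=2$, and it is at least $5r^2-12r-1>0$ if $r\ge3$. For $\rho>0$ we have $r\ge13$, and the term involving $\rho$ is smaller than $2rs$. The expression then exceeds $3rs-13s>0$.
\end{proof}

In the four cases \eqref{eq:small} we have $\rho=0$ and $J\ge r$, and the proof of (b) still shows that $g(M)>0$ for all $M\ge0$.

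We now return to the matrix. The \emph{level} of a monomial in $x,y,z$ is its exponent of $z$. Each level is ordered by \eqref{eq:order}. For finite sets $S,R$ of monomials, let $A(S,R)$ be the matrix $(c_{\alpha-\beta})$ with columns in $S$ and rows in $R$, in which every $c_u$ with $|u|<\sigma$ is replaced by zero.

\begin{lemma}\label{lem:high}
Let $S$ be the set of monomials of degrees $1,\ldots,J$. Let $R$ be the set which consists, in each level $l=0,\ldots,m$, of the last $g(m-l)$ monomials of total degree $\le m$. If $A(S,R)$ has maximal rank, then so does $\hat P_T$.
\end{lemma}

\begin{proof}
Call a column of $\hat P_T$ \emph{high} if its degree exceeds $J$. The high columns involve only variables $c_u$ with $|u|<\sigma$. Among these variables, set those with $u_3>0$ to zero. The high columns then form a block diagonal matrix, with one block as in Proposition~\ref{prop:two} for each level $l$. This block has $k_l=t(e-l)-t(J-l)$ columns and $k_l+g(m-l)$ rows. Let $R_0$ consist of the first $k_l$ rows of each block. Then $R$ is the complement of $R_0$, and the minor of the high columns on $R_0$ is nonzero.

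Take a nonzero maximal minor of $A(S,R)$, with columns $S_1$ and rows $R_1$. Consider the minor of $\hat P_T$ on the rows $R_0\cup R_1$ that uses $S_1$ and all high columns. Its component of degree $|S_1|$ in the variables with $|u|\ge\sigma$ is found by erasing all other variables from the columns $S_1$. We expand this component along the high columns. Each term is a minor of the high columns, on some row set $R'$, times a minor in the remaining variables.

The first factor vanishes unless $R'$ has $k_l$ elements in each level $l$. For the grading $\deg c_u=u$, it is homogeneous, and its degree is the sum of the exponents in $R'$ minus a constant vector. Among such sets $R'$, only $R_0$ minimizes first the total degree and then the degree in $y$. Hence the nonzero term with $R'=R_0$ cannot cancel.
\end{proof}

The \emph{line} $(k,p)$ is the set $\{x^iy^{p-i}z^k:0\le i\le p\}$. We identify it with $[0,p+1)$ by means of $i$. The following lemma explains the rule \eqref{eq:rule}.

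\begin{lemma}\label{lem:move}
Suppose that $S$ intersects each line $(k,p)$ in a rod of height $p+1$, and $R$ intersects each line in a slot, where empty rods and slots are allowed. Fix $v,w\ge0$ with $v+w\ge\sigma$. For all $k,p$, let the rod in the line $(k,p)$ meet the slot in the line $(k+v,p+w)$, and let $S',R'$ be the resulting sets. If $A(S',R')$ has maximal rank, then so does $A(S,R)$.
\end{lemma}

\begin{proof}
Call $c_u$ \emph{special} if $u_1+u_2=w$ and $u_3=v$. Special variables occur only in the blocks of $A(S,R)$ given by the pairs that meet. These blocks share no rows or columns. In the block of $[a,\nu)$ and $[0,b)$, the entry in row $i'$ and column $i$ is the special variable with $u_1=i'-i$ if $0\le i'-i\le w$, and it is zero otherwise. So only its first $\tau$ columns can be nonzero, with $\tau$ as in Section~\ref{sec3}. The meeting removes these columns and the last $\tau$ rows. In particular, $A(S',R')$ contains no special variable. The removed $\tau\times\tau$ minor is nonzero, because the variable with $u_1=\max(b-\nu,0)\le w$ occurs in it precisely along the diagonal.

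Border a nonzero maximal minor of $A(S',R')$ by all removed rows and columns. In the resulting determinant, select the terms of degree $\sum\tau$ in the special variables in which the sum of $u_1$ over the special factors is as large as possible. Their special factors occupy exactly the removed rows and columns. Up to sign, these terms add up to the product of the removed minors and the minor we started with. This product is nonzero.
\end{proof}

We call the operation in Lemma~\ref{lem:move} the \emph{move} $(v,w)$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We start with the sets $S$ and $R$ of Lemma~\ref{lem:high}. They are unions of rods and of slots. It suffices to find a sequence of moves that makes one of them empty. We proceed in three rounds.

\smallskip
\emph{Round 1.} Apply the move $(\sigma,0)$. Every slot in a level $\ge\sigma$ meets a full rod in a line of the same length, and it disappears. Level $k$ of $S$ becomes the staircase of size $f(J-k)$, except that the rod $[0,1)$ is missing in level $0$. The remaining rods lie in levels $k\le J-r\le\sigma-1$. The levels $l\le\sigma-1$ of $R$ are unchanged.

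Put $\nu_0=\hgt f(J)$. By Lemma~\ref{lem:fg}(a), a remaining rod in the line $(k,p)$ and a remaining slot in the line $(l,q)$ satisfy
$$p\,\le\,\hgt f(J-k)-1\,\le\,\nu_0-1-k\qquad\text{and}\qquad q\,\ge\,\hgt f(m-l)-1\,\ge\,\nu_0-1+\sigma-l.$$
Hence $q>p$ and $(l-k)+(q-p)\ge\sigma$. So the move $(l-k,q-p)$ is available whenever $l\ge k$. We now apply all moves $(v,w)$ with $0\le v<\sigma$ and $\sigma-v\le w\le m$, in increasing lexicographic order. Those with $v=0$ form Round~2, and the others form Round~3.

Assume that $rs\ge8$ until the last paragraph of the proof. By Lemma~\ref{lem:fg}(b), we have $f(J)\le t(J-1)$, so $\nu_0\le J$. List the slots of a level $l<\sigma$ by increasing degree. Lemma~\ref{lem:fg} implies:
\begin{itemize}
\item[$(*)$] Level $l$ has at least $\nu_0+1$ points. All its slots after the first are entire lines of length $\ge\nu_0+2$, and the last of these has length $m-l+1$.
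\end{itemize}

\emph{Round 2.} In each level $k<\sigma$, the staircase of size $f(J-k)$ is played against the slots of that level. By Lemma~\ref{lem:fg}, the function $D$ is strictly decreasing for $0\le k\le J-r+1$, and it is negative for $k>J-r$. Let $K\ge0$ be the largest index with $D(K)\ge0$.

For $k>K$, all rods disappear and the slots are filled in order, by Lemma~\ref{lem:play} and Remark~\ref{rem:order}. There remain $-D(k)$ points, and the second sentence of $(*)$ stays true.

For $k\le K$, all slots disappear and a staircase $X_k$ of size $D(k)$ remains. This is clear if there is only one slot, since that slot absorbs the first rod. Otherwise it follows from Lemma~\ref{lem:left} and Lemma~\ref{lem:fg}(c). By $(*)$, the height of $X_k$ is at most $\nu_0-1$. In level $0$ we argued as if the rod $[0,1)$ were present. Since $D(0)\ge5$, that rod is not used, so its absence makes no difference.

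\smallskip
\emph{Round 3.} The staircases $X_K,X_{K-1},\ldots,X_0$ are now played, in this order, against the list of all remaining slots, sorted by level and then by degree. We first establish an inequality:
\begin{equation}\label{eq:claim}
\text{if }\ 0\le k\le K,\ \ K+2\le l<\sigma\ \text{ and }\sum_{k<h<l}D(h)<0,\ \text{ then }\ \hgt D(k)<-D(l).
\end{equation}
If $f(J-l)=0$ then $-D(l)\ge\nu_0+1$, and we are done. So let $f(J-l)>0$. Write $\xi_h=D(K+1-h)\ge0$ and $\eta_h=-D(K+h)\ge1$ for $h\ge1$. Put $j=K+1-k$, $i=l-K$ and $\eta=\eta_i$. We must prove $\xi_j\le\eta(\eta-1)/2$, given that
$$\xi_1+\cdots+\xi_{j-1}\,<\,\eta_1+\cdots+\eta_{i-1}.$$
By Lemma~\ref{lem:fg}, the sequence $\eta_1,\ldots,\eta_i$ increases in steps of at least $2$, so $\eta\ge2i-1\ge3$. Also, the second differences of $D$ on $\{0,\ldots,J\}$ lie in $\{0,1,2\}$. This gives
$$\xi_1\le\eta_2-2\eta_1+2,\qquad \xi_2\le2\xi_1+\eta_1+2,\qquad \xi_h\le2\xi_{h-1}+2\ \text{ for } h\ge3.$$
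There are four cases.
\begin{itemize}
\item If $j=1$, then $\xi_1\le\eta$.
\item If $j=2$ and $i=2$, then $\xi_1<\eta_1$, so $\xi_2\le3\eta_1\le3(\eta-2)$.
\item If $j=2$ and $i\ge3$, then $\eta\ge5$ and $\xi_2\le2\eta_2+3\le2\eta-1$.
\item If $j\ge3$, then $\xi_j\le2(\eta_1+\cdots+\eta_{i-1})\le2\sum_{h=1}^{i-1}(\eta-2h)=2(i-1)(\eta-i)\le(\eta-1)^2/2$.
\end{itemize}
Each bound is at most $\eta(\eta-1)/2$. This proves \eqref{eq:claim}.

Suppose that $X_K,\ldots,X_{k+1}$ have disappeared, that they filled the slots in order, and that some slots remain. We may assume that $X_k$ is nonempty. Let $\nu\le\nu_0-1$ be its height. We claim that the slots after the first remaining one form a sequence of $\nu$-blocks. Entire lines have length $\ge\nu_0+2\ge\nu+3$. This takes care of the rest of the first remaining level. It also takes care of each later level with at least two slots, where we let the first two slots form a pair. A later level $l$ with only one slot satisfies the hypotheses of \eqref{eq:claim}, so that slot has length $\ge\nu+1$.

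If $k=0$, the second part of Lemma~\ref{lem:play} finishes the proof. Let $k>0$. Lemma~\ref{lem:play} applies to every initial part of our list, with an extra slot at the end when a pair is cut in two. We check that its exception does not arise. In that exception, $D(k)=2b$ with $b\le2$, the first remaining level is a single slot of length $b$, and the next level has a slot of length $b$ followed by entire lines. If $k<K$, then $f(J-k-1)\ge g(m)\ge8$, and Lemma~\ref{lem:fg} gives $D(k)\ge D(k+1)+5\ge5$. So $k=K$ and $D(K+1)=-b$. Convexity of $D$ now yields $-D(K+2)\le4b$. On the other hand, the last line in level $K+2$ has length at least $J+2\ge7$, so $-D(K+2)\ge b+7>4b$. This is a contradiction.

Consequently, either all slots disappear, or $X_k$ disappears and fills the slots in order (Remark~\ref{rem:order}). In the latter case we continue with $X_{k-1}$. This completes the proof for $rs\ge8$.

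\smallskip
It remains to treat the cases \eqref{eq:small}. After Round~1, each level $l<\sigma$ of $R$ is a single slot of length $rs$. Table~\ref{tab} shows the position after Round~2. A few applications of \eqref{eq:rule} confirm that Round~3 is complete in each case.
\end{proof}

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{|c|l|c|c|}
\hline
$(r,s,L)$ & rods after Round 2 & slots & after Round 3\\
\hline
$(2,2,3)$ & $[1,2)$ & $2,4,4$ & no rod\\
$(2,2,4)$ & $[1,2),[0,1);\ [4,5),[0,3),[0,2)$ & $2,4$ & no slot\\
$(2,3,5)$ & $[0,2),[0,1);\ [1,4),[0,3),[0,2)$ & $2,5,6$ & no rod\\
$(2,3,6)$ & $[0,2),[0,1);\ [1,4),[0,3),[0,2),[0,1);\ \ldots$ & $2,5$ & no slot\\
\hline
\end{tabular}
\end{small}
\caption{The four small cases. Semicolons separate the levels. In the last row, the rods of level $0$ are not needed.}\label{tab}
\end{table}

\begin{example}[$d=12,\,e=11,\,m=15$]
Here $(r,s,L)=(3,4,8)$, and $\hat P_T$ has $361$ rows and $363$ columns. We have $J=8$ and $\sigma=7$. Round~1 leaves staircases of sizes $33,24,16,9,4,1$ and seven levels of $R$ with $12$ points each. Round~2 leaves the staircases $X_2,X_1,X_0$ of sizes $4,12,21$, together with the slots $3,8,11,2,10$. The sizes in level $0$ include the missing rod $[0,1)$. In Round~3, the staircase $X_2$ reduces the slots to $7,11,2,10$, and $X_1$ reduces them to $6,2,10$. The first four rods of $X_0$ fill these. Only the rod $[0,2)$ survives, in accordance with $\operatorname{rank}\hat P_T=361$. \exend
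\end{example}

\section{Dimension}\label{sec5}

Theorem~\ref{thm:rank} concerns a general series $T$, which need not lie on the Taylor variety. We now bridge this gap. The following results are taken from \cite{CNOS}.
\begin{enumerate}
\item[(F1)] For $m\ge d$, the dimension of $\TT^n_{d,e,m}$ is $\binom{d+n}{n}-1+\operatorname{rank}\hat P_T$, where $T$ is a general point of $\TT^n_{d,e,m}$. The pairs $(P,Q)$ that give $T$ form an affine space isomorphic to $\ker\hat P_T$. See \cite[Theorem 5.1]{CNOS} and its proof.
\item[(F2)] The varieties $\TT^n_{d,e,m}$ and $\TT^n_{e,d,m}$ have equal dimension \cite[Proposition 5.2]{CNOS}.
\item[(F3)] Let $n=3$, $d\ge e\ge1$ and $m=d+1$. The rank of $\hat P_T$ for general $T$ equals its rank at a general point of the Taylor variety. It is maximal unless $d=2e-2$ with $e\in\{2,3,4,5\}$. In these four cases the kernel is one-dimensional and the sides of \eqref{eq:expected} differ by one. See \cite[proof of Theorem 6.1, Corollary 6.4 and Table 1]{CNOS}.
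\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F2) we may assume $d\ge e$. The cases $e=0$ and $m\le d$ are trivial, so let $e\ge1$ and $m>d$. For $i\ge d$, write $\hat P^{(i)}_T$ for the reduced Pad\'e matrix of the triple $(d,e,i)$.

First suppose that $(d,e)$ is not one of the four pairs in (F3). By (F3) and Theorem~\ref{thm:rank}, every $\hat P^{(i)}_T$ has maximal rank for general $T$. Let $i\le m$ be the largest index for which it is surjective. This exists because $\hat P^{(d)}_T$ has no rows. If $i=m$, then for general $T$ there is a polynomial $Q$ of degree $\le e$, with $Q(0)=1$, such that $QT$ has no terms of degrees $d+1,\ldots,m$. So the Taylor variety fills its ambient space.

If $i<m$, then $\hat P^{(i+1)}_T$ is injective. We complete the rows of $\hat P^{(i)}_T$, by some rows of degree $i+1$, to an invertible matrix of size $N(e)-1$. The other monomials of degree $i+1$ and all monomials of higher degree span an ideal $I$. For general $T$ with $T(0)=1$, we can solve for $Q$, with $Q(0)=1$, so that $QT$ has no terms in the chosen rows. Let $P$ be the part of $QT$ of degree $\le d$. Then $T\equiv P/Q$ modulo $I$. Hence $\TT^3_{d,e,m}$ projects dominantly onto the coefficients of the nonconstant monomials outside $I$. There are $N(d)+N(e)-2$ of these, so equality holds in \eqref{eq:expected}.

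Now let $d=2e-2$ with $e\in\{2,3,4,5\}$. The case $m=d+1$ gives the triples \eqref{eq:seven}. Let $m\ge d+2$ and let $T$ be a general point of $\TT^3_{d,e,m}$. Its components $T_1,\ldots,T_d$ are general forms. As in \eqref{eq:intro}, the polynomial $T_{e-1}-T_e$ lies in the kernel of $\hat P^{(d+1)}_T$. By (F3), it spans that kernel. The component of $(T_{e-1}-T_e)\,T$ in degree $d+2$ is $T_{e-1}T_{e+1}-T_e^2$. This is nonzero since $T_{e-1}$ does not divide $T_e^2$. Thus $\hat P^{(m)}_T$ is injective, and (F1) shows that $\TT^3_{d,e,m}$ is not defective.
\end{proof}

\begin{corollary}\label{cor:unique}
Suppose that $\binom{d+3}{3}+\binom{e+3}{3}\le\binom{m+3}{3}+1$ and that $(d,e,m)$ is not in the list \eqref{eq:seven}. Then a general rational function of type $(d,e)$ in $n\ge3$ variables is the only one of that type with its $m$th Taylor polynomial. For $n=3$, both hypotheses are necessary.
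\end{corollary}

\begin{proof}
For $n=3$ this follows from Theorem~\ref{thm:main} and (F1). Let $n>3$ and let $(P,Q)$ be general. The restriction of $T=P/Q$ to a general three-dimensional linear subspace has an injective reduced Pad\'e matrix. A polynomial in $\ker\hat P_T$ therefore vanishes on every such subspace, so it is zero.
\end{proof}

\section{More Variables}\label{sec6}

We keep the notation \eqref{eq:rsL}, but now $r=1$ is allowed. All seven triples in \eqref{eq:seven} satisfy $L=rs$. This is the threshold at which Cramer's rule starts to produce vectors in the kernel of $\hat P_T$. One instance of such a vector appears in \cite[Example 3.2]{CNOS}, and related minors of Sylvester matrices are studied by Conca and Sidman \cite{CS}. In many variables, there is no other source of defectivity.

\begin{theorem}\label{thm:many}
Let $m>d\ge e\ge1$.
\begin{enumerate}
\item[(1)] If $L\ge rs$ then, for every $n$, the variety $\TT^n_{d,e,m}$ is defective or fills its ambient space.
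\item[(2)] If $L<rs$ and $n\ge L+1$, then $\dim\TT^n_{d,e,m}=\binom{d+n}{n}+\binom{e+n}{n}-2$.
\end{enumerate}
In particular, for large $n$, the variety $\TT^n_{d,e,m}$ is defective if and only if $L\ge rs$.
\end{theorem}

\begin{proof}
Consider the $r\times e$ matrix of forms $\Lambda=(T_{i-j})$, where $d<i\le m$ and $1\le j\le e$. A vector of forms $(b_1,\ldots,b_e)$ has \emph{weight} $w$ if $\deg b_j=j+w$ for all $j$. The kernel of $\hat P_T$ consists of the syzygies of $\Lambda$ of weight zero. Suppose that $L=e-r\ge1$. A set $C$ of $r+1$ columns gives a syzygy whose entries are signed maximal minors. Its weight is
$$\sum_{i=d+1}^m i\,-\sum_{j\in C}j\ \ge\ rs-L,$$
with equality for $C=\{L,\ldots,e\}$.

(1) The minor on the last $r$ columns involves only $T_1,\ldots,T_{r+s-1}$, and $r+s-1\le d$. These are general forms at a general point of $\TT^n_{d,e,m}$. The minor is nonzero, since it specializes to $\pm T_s^r$. Multiplying the syzygy for $C=\{L,\ldots,e\}$ by $x_1^{L-rs}$ gives a nonzero vector in $\ker\hat P_T$. By (F1), the dimension is less than the number of parameters.

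(2) By (F1), it suffices to find one point $T$ of the Taylor variety with $\hat P_T$ injective. Every polynomial of degree $\le d$ with constant term $1$ lies on that variety. If $L\le0$, take $T=1+x_1^d$. Otherwise take $T=1+x_1^s+x_2^{s+1}+\cdots+x_{L+1}^{d}$. Then $\Lambda$ is a band matrix, and it has rank $r$ wherever $(x_1,\ldots,x_{L+1})\ne0$. Its ideal of maximal minors thus has codimension $L+1=e-r+1$. Under this condition the Buchsbaum--Rim complex of $\Lambda$ is exact \cite[Theorem A2.10]{Ei}, so the syzygies above generate all syzygies. They all have positive weight.

For large $n$, the number of parameters is smaller than the ambient dimension. This proves the last statement.
\end{proof}

We expect that the hypothesis on $n$ in part (2) is not needed for non-defectivity.

\begin{conjecture}\label{conj}
If $m>d,e$ and $(m-d)(m-e)>d+e-m$, then $\TT^n_{d,e,m}$ is not defective for any $n$.
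\end{conjecture}

Theorem~\ref{thm:main} confirms this for $n=3$, and Theorem~\ref{thm:many} confirms it for $n>d+e-m$. We have not been able to prove it in the range $4\le n\le d+e-m$. The argument in Section~\ref{sec4} depends on the levels being linearly ordered, and this fails once there is a fourth variable.

\begin{thebibliography}{9}
\small

\bibitem{AFKL} N.~Alon, C.~K.~Fan, D.~Kleitman and J.~Losonczy: \emph{Acyclic matchings}, Adv. Math. {\bf 122} (1996) 234--236.

\bibitem{An} D.~Anick: \emph{Thin algebras of embedding dimension three}, J. Algebra {\bf 100} (1986) 235--259.

\bibitem{CNOS} A.~Conca, S.~Naldi, G.~Ottaviani and B.~Sturmfels: \emph{Taylor polynomials of rational functions}, arXiv:2304.00712.

\bibitem{CS} A.~Conca and J.~Sidman: \emph{Generic initial ideals of points and curves}, J. Symbolic Comput. {\bf 40} (2005) 1023--1038.

\bibitem{Ei} D.~Eisenbud: \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

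\bibitem{FL} C.~K.~Fan and J.~Losonczy: \emph{Matchings and canonical forms for symmetric tensors}, Adv. Math. {\bf 117} (1996) 228--238.

\bibitem{Fr} R.~Fr\"oberg: \emph{An inequality for Hilbert series of graded algebras}, Math. Scand. {\bf 56} (1985) 117--144.

\bibitem{GR} T.~Gomes Ribeiro, E.~Guardo, M.~Muzika Dizdarevi\'c, M.~Nowroozi, P.~Santarsiero and P.~Supino: \emph{Some Taylor varieties with null Hessian}, arXiv:2605.03923.

\end{thebibliography}

\end{document}
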